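\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}

\def\sub{\subseteq}
\def\iso{\cong}
\def\bar{\overline}
\def\ad{\operatorname{ad}}
\def\ne{{\operatorname{ne}}}
\def\Pr{\operatorname{Pr}}
\def\gr{\operatorname{gr}}
\def\tr{\operatorname{tr}}
\def\Mat{\operatorname{Mat}}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\1{\mathbf 1}
\def\bb{\mathbf b}
\def\bx{\mathbf x}
\def\by{\mathbf y}
\def\ostar{\circledast}
\def\g{\mathfrak g}
\def\k{\mathfrak k}
\def\l{\mathfrak l}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\t{\mathfrak t}
\def\gl{\mathfrak{gl}}
\def\cL{\mathcal L}
\def\cO{\mathcal O}

\title{Translation and duality for finite $W$-algebras via a Lax operator}
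\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goodwin proved that translating a module for a finite $W$-algebra
$U(\g,e)$ by a finite dimensional $\g$-module commutes with restricted
duality. We give a short proof that uses no BRST cohomology. A lift
matrix conjugates one explicit Lax operator into another, and the
theorem follows on inverting it. We also give elementary proofs of
Goodwin's theorems on the associated graded module of a translation
and on translations of Verma modules.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

To a nilpotent element $e$ of a complex reductive Lie algebra $\g$ one
attaches the finite $W$-algebra $U(\g,e)$. The construction goes back
to Kostant \cite{Ko} and Lynch \cite{Ly}, and was given in general by
Premet \cite{Pr}. By a theorem of Skryabin \cite{Sk},
$U(\g,e)$-modules are equivalent to generalized Whittaker modules for
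$\g$. The latter can be tensored with a finite dimensional $\g$-module
$V$, and the resulting operation $M \mapsto M \ostar V$ on
$U(\g,e)$-modules is called translation. It was studied by Brundan and
Kleshchev for $\gl_n$ in \cite[Ch.\ 8]{BK}, and by Goodwin for all
$\g$ in \cite{Go}. Later work includes \cite{Ka,Ma}.

Our purpose is to give a simple proof of Goodwin's duality theorem
\cite[Thm.\ 10.9]{Go}, which states that
\begin{equation} \label{e:main}
\bar M \ostar' \bar V \iso \bar{M \ostar V}
\end{equation}
for $M$ in the category $\cO(e)$. Here a bar denotes the restricted
dual and $\ostar'$ is translation of right modules. Translations are
described by {\em lift matrices}, and the difficulty in \eqref{e:main}
is to show that the inverse of a lift matrix is, up to a shift, a lift
matrix for right modules. For $\gl_n$ this is done in \cite{BK} by
explicit computation. The only general proof we know is the one in
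\cite{Go}. It uses the BRST complex and the comparison theorem of
\cite{DDDHK}, extends these to left and right modules with
coefficients, and then multiplies cocycles in a differential graded
superalgebra.

We replace this machinery by one commutator identity. There is an
explicit element $\cL$, obtained by truncating the canonical tensor in
$\g^* \otimes \g$, whose centralizer in $U(\tilde\p)$ is $U(\g,e)$.
There is also a matrix $\bb$ depending on $V$ such that the equations
defining a lift matrix $\bx$ become
$$
(\cL - \bb)\,\bx = \bx\,\cL.
$$
Hence $\bx^{-1}(\cL - \bb) = \cL\,\bx^{-1}$, and after the shift this
is the equation defining a right lift matrix.

\smallskip

Definitions are collected in Section~\ref{S:prelim}. In
Section~\ref{S:lift} we construct lift matrices by integrating one
variable at a time. This also proves the isomorphism
$\gr(M \ostar V) \iso \gr M \otimes V$ of \cite[Thm.\ 5.1]{Go},
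without the geometry of the Slodowy slice or spectral sequences.
Section~\ref{S:dual} introduces $\cL$ and proves \eqref{e:main} as
Theorem~\ref{T:main}. These sections need only the definitions and the
PBW theorem for enveloping algebras. In Section~\ref{S:verma}, which is
not used for duality, we deduce \cite[Thm.\ 7.14]{Go} on Verma
filtrations.

\smallskip

We close with some remarks on sources. The theorems are Goodwin's, and
it is the proofs that are new. Lift matrices, and the passage from
their inverses to \eqref{e:main}, come from \cite[Ch.\ 8]{BK} and
\cite{Go}, following \cite{Ly}. The facts in \S\ref{ss:int} are due to
Premet, Skryabin, and Gan and Ginzburg \cite{Pr,Sk,GG}; we prove them
for completeness, using Skryabin's triangular coordinates. The element
$\cL$ is a universal form of the operator whose quasideterminant is
studied by De Sole, Kac and Valeri \cite[\S4]{DKV}, and our equation
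for $\bx$ is an analogue of the gauge transformations of Drinfeld and
Sokolov \cite{DS}. Lemma~\ref{L:lax} takes the place of the BRST
computations in \cite[Lem.\ 2.6 and 2.7]{BGK}.

\section{Preliminaries} \label{S:prelim}

Our conventions are those of \cite[\S2]{BGK} and \cite{Go}, except that
modules need not be finitely generated. Results in \cite{Go} are
numbered as in its first arXiv version.

\subsection{Notation} \label{ss:notn}

Fix a non-degenerate invariant symmetric form $(\cdot|\cdot)$ on $\g$
and put $\chi = (e|\cdot)$. Fix a good grading
$\g = \bigoplus_{j \in \Z} \g(j)$ for $e$, and write
$$
\p = \textstyle\bigoplus_{j \ge 0} \g(j), \qquad
\n = \bigoplus_{j < 0} \g(j), \qquad \k = \g(-1).
$$
Thus $e \in \g(2)$ and $\g^e \sub \p$. Let $\t \sub \g(0)$ be a maximal
toral subalgebra, chosen as in \cite[\S2.1]{BGK}, and let
$\t^e = \t \cap \g^e$. The grading is given by $\ad c$ for some
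$c \in \t \cap [\g,\g]$. A {\em weight space} always means a generalized
weight space for $\t^e$.

Throughout, $V$ is a finite dimensional $\g$-module, graded by the
(rational) eigenvalues of $c$. Choose a basis $v_1,\dots,v_n$ of $V$
such that $v_i$ has weight $\alpha_i$ and degree $c_i$, with
$c_1 \ge \dots \ge c_n$. Let $\rho(x)$ be the matrix of $x \in U(\g)$ on
$V$. For $b \in \g(-d)$ we have $\rho(b)_{ij} = 0$ unless
$c_i = c_j - d$, so $\rho(\n)$ is strictly lower triangular. Elements of
a tensor product $E \otimes V$ are written as columns with entries in
$E$.

\subsection{Finite $W$-algebras and translation} \label{ss:walg}

Let $U(\k^\ne)$ be the Weyl algebra on a copy $\k^\ne$ of $\k$, with
relations $[x^\ne,y^\ne] = \chi([y,x])$. We set $x^\ne = 0$ for
$x \in \g(j)$ with $j \neq -1$. Put
$$
A = U(\tilde\g) = U(\g) \otimes U(\k^\ne), \qquad
P = U(\tilde\p) = U(\p) \otimes U(\k^\ne).
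$$
The map $\iota : \n \to A$ given by $\iota(b) = b - b^\ne - \chi(b)$ is
a Lie algebra homomorphism, and the PBW theorem gives
\begin{equation} \label{e:pbw}
A = P \oplus A\iota(\n) = P \oplus \iota(\n)A.
\end{equation}
Let $\Pr$ and $\Pr'$ be the corresponding projections onto $P$. We
identify $Q = A/A\iota(\n)$ with $P$, and let $\n$ act on it by
$b \cdot u = \Pr(\iota(b)u)$. The finite $W$-algebra is the subalgebra
$$
W = U(\g,e) = Q^\n \sub P,
$$
and $Q$ is an $(A,W)$-bimodule.

Define $\Delta : A \to A \otimes U(\g)$ by
$x \mapsto x \otimes 1 + 1 \otimes x$ for $x \in \g$ and
$y^\ne \mapsto y^\ne \otimes 1$. For a $W$-module $M$ put
$\tilde M = Q \otimes_W M$. Then $A$ acts on $\tilde M \otimes V$ through
$\Delta$, and the {\em translation} of $M$ by $V$ is the $W$-module
\begin{equation} \label{e:trans}
M \ostar V = (\tilde M \otimes V)^\n.
\end{equation}
Here $\n$ acts through $\iota$, that is, diagonally on $Q$ and $V$. An
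element $u \in P$ acts on columns by the matrix
$\Delta_V(u) = (1 \otimes \rho)\Delta(u) \in \Mat_n(P)$.

Modules for $W$ have weight spaces through the embedding
$\theta : \t^e \to W$ of \cite[Thm.\ 3.3]{BGK}. We need only that
$\theta(t) \in t + U(\k^\ne)$, and that $[\theta(t),\cdot\,]$ is the
natural action of $t$ on $P$, where $t$ acts on $\k^\ne$ as on $\k$.

There is also a {\em Whittaker model} for each subspace $\l \sub \k$
that is isotropic for the form $\chi([y,x])$. Let
$\m_\l = \l \oplus \bigoplus_{j \le -2} \g(j)$ and
$\n_\l = \l^\perp \oplus \bigoplus_{j \le -2} \g(j)$, where
$\l^\perp \sub \k$ is the orthogonal of $\l$. Let $Q_\l$ be the quotient
of $U(\g)$ by the left ideal generated by all $x - \chi(x)$ with
$x \in \m_\l$. Then $\n_\l$ acts on $Q_\l$ by commutators, and
$W_\l = Q_\l^{\n_\l}$. Translation is again defined by \eqref{e:trans},
with $(Q_\l,\n_\l,W_\l)$ in place of $(Q,\n,W)$ and $U(\g)$ in place of
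$A$.

\subsection{The Kazhdan filtration} \label{ss:kazh}

Filter $A$ by giving $\g(j)$ degree $j+2$ and $\k^\ne$ degree $1$. In
either model this induces filtrations on $Q$ and $W$, with
$F_k Q = 0$ for $k < 0$. We write $\1$ for the image of $1$ in $Q$. The
space $R = \gr Q$ is a quotient of the commutative algebra $\gr A$, and
the actions of $A$ and $W$ on $Q$ induce multiplication in $R$. An
element $b \in \n \cap \g(-d)$ commutes with the right action of $W$,
maps $F_k Q$ to $F_{k-d} Q$, and induces a derivation of $R$ of degree
$-d$. Also $b \cdot (y\1) = [b,y]\1$ for $y \in \g$.

A $W$-module $M$ is filtered by $F_k M = (F_k W) M_0$, for a chosen
generating subspace $M_0$. We give $\tilde M$, $M \otimes V$ and
$\tilde M \otimes V$ the tensor product filtrations, and $M \ostar V$
the subspace filtration.

\section{Lift matrices and the vector space isomorphism} \label{S:lift}

In this section we identify $M \ostar V$ with $M \otimes V$. Up to and
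including Theorem~\ref{T:iso}, the arguments apply word for word in
both models, so $(Q,\n,W)$ may also stand for $(Q_\l,\n_\l,W_\l)$.

\subsection{Integration} \label{ss:int}

Choose a basis $b_1,\dots,b_r$ of $\n$ with $b_i \in \g(-d_i)$ and
$d_1 \le \dots \le d_r$. We have $\chi([b,y]) = ([e,b]|y)$, and $\ad e$
is injective on $\n$. Hence there are $y_j \in \g(d_j-2)$ with
$\chi([b_i,y_j]) = \delta_{ij}$. Let $z_j \in R$ be the symbol of
$y_j \1$ in degree $d_j$. Then
\begin{equation} \label{e:tri}
b_i \cdot z_j = \delta_{ij} \qquad \text{for } i \ge j.
\end{equation}
Indeed, if $d_i = d_j$ then $[b_i,y_j] \in \g(-2)$ acts on $\1$ through
$\chi$, and if $d_i > d_j$ then $b_i \cdot z_j$ has negative degree.

Recall that a {\em cocycle} is a linear map $\omega$ from $\n$ to an
$\n$-module with
$\omega([a,b]) = a \cdot \omega(b) - b \cdot \omega(a)$, and that the
{\em coboundary} of $u$ is the cocycle $b \mapsto b \cdot u$.

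\begin{Lemma} \label{L:graded}
The algebra $R$ is the polynomial ring $R^\n[z_1,\dots,z_r]$. We have
$(R \otimes_{R^\n} N)^\n = N$ for every $R^\n$-module $N$, and every
cocycle $\n \to R$ is a coboundary.
\end{Lemma}

\begin{proof}
Let $\n_k$ be the span of $b_k,\dots,b_r$ and let $R_k = R^{\n_k}$, so
that $R_{r+1} = R$. Since $[\n,\n_k] \sub \n_{k+1}$, the element $b_k$
acts on $R_{k+1}$, as a locally nilpotent derivation with kernel $R_k$.
By \eqref{e:tri}, $z_k \in R_{k+1}$ and $b_k \cdot z_k = 1$. Therefore
$R_{k+1} = R_k[z_k]$ is a polynomial ring on which $b_k$ acts as
$\partial/\partial z_k$. (If $b_k^{m+1}$ kills $f \in R_{k+1}$, then
$b_k^m$ kills $f - z_k^m (b_k^m \cdot f)/m!$; and applying $b_k^m$ to a
relation of degree $m$ in $z_k$ shows that its leading coefficient is
zero.) Descending induction on $k$ gives the first assertion. It also
shows that the $\n_k$-invariants of $R \otimes_{R^\n} N$ are
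$R_k \otimes_{R^\n} N$, which gives the second.

Suppose that a cocycle $\omega$ vanishes on $\n_{k+1}$. For $i > k$ we
have
$b_i \cdot \omega(b_k) = b_k \cdot \omega(b_i) + \omega([b_i,b_k]) = 0$.
So $\omega(b_k)$ lies in $R_{k+1}$, and equals $b_k \cdot f$ for some
$f \in R_{k+1}$. Subtracting the coboundary of $f$ leaves a cocycle that
vanishes on $\n_k$. The last assertion follows by descending induction.
\end{proof}

\begin{Lemma} \label{L:filtered} $ $
\begin{enumerate}
\item[(i)] A cocycle $\omega : \n \to Q$ with
$\omega(b_i) \in F_{k-d_i} Q$ for all $i$ is the coboundary of an
element of $F_k Q$.
\item[(ii)] We have $\gr W = R^\n$ and
$\gr \tilde M = R \otimes_{R^\n} \gr M$. The map
$m \mapsto \1 \otimes m$ identifies $F_k M$ with
$\tilde M^\n \cap F_k \tilde M$ for all $k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The symbols of the $\omega(b_i)$ define a cocycle in $R$. By
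Lemma~\ref{L:graded} it is the coboundary of an element of degree $k$.
Subtracting from $\omega$ the coboundary of a lift of this element lowers
$k$ by one. For $k \le 0$ we have $\omega = 0$.

(ii) Suppose that $u \in F_k Q$ has invariant symbol. By (i), its
coboundary is also the coboundary of some $u' \in F_{k-1} Q$, and then
$u - u' \in W$. Thus $\gr W = R^\n$. Now Lemma~\ref{L:graded} shows that
lifts $q_a$ of the monomials in the $z_j$, with $q_0 = \1$, form a basis
of $Q$ as a filtered right $W$-module. Hence
$F_k \tilde M = \bigoplus_a q_a \otimes F_{k - \deg q_a} M$. This gives
the formula for $\gr \tilde M$, and shows that $F_k M$ embeds in
$\tilde M^\n \cap F_k \tilde M$. Conversely, the symbol of an invariant
in $F_k \tilde M$ lies in $\gr M$ by Lemma~\ref{L:graded}. Subtract a
lift of it in $F_k M$ and use induction on $k$.
\end{proof}

\subsection{Lift matrices}

Call an $n \times n$ matrix $(x_{ij})$ with entries in $Q$
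{\em admissible} if $x_{ij} = \delta_{ij}$ whenever $c_i \ge c_j$, and
$x_{ij} \in F_{c_j - c_i} Q$ for all $i,j$. Such a matrix is lower
unitriangular. We let $\n$ act on matrices entrywise.

\begin{Definition}
A {\em lift matrix} is an admissible matrix $\bx$ whose columns lie in
$(Q \otimes V)^\n$, that is,
\begin{equation} \label{e:lift}
b \cdot \bx + \rho(b)\bx = 0 \qquad \text{for all } b \in \n.
\end{equation}
\end{Definition}

\begin{Lemma} \label{L:exist}
A lift matrix exists.
\end{Lemma}

\begin{proof}
Fix a column $j$. For $c_i \ge c_j$ put $x_{ij} = \delta_{ij}$; then
\eqref{e:lift} holds in these rows. We find the remaining $x_{ij}$ by
induction on $i$. Row $i$ of \eqref{e:lift} says that $x_{ij}$ has
coboundary
$$
\omega(b) = -\sum_{k < i} \rho(b)_{ik}\, x_{kj}.
$$
The earlier rows give
$a \cdot \omega(b) = \sum_{k<i} (\rho(b)\rho(a))_{ik}\, x_{kj}$, so
$\omega$ is a cocycle. Only terms with $c_k = c_i + d_l$ occur in
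$\omega(b_l)$, so $\omega(b_l) \in F_{c_j - c_i - d_l} Q$. Now
Lemma~\ref{L:filtered}(i) provides $x_{ij} \in F_{c_j - c_i} Q$.
\end{proof}

We give $\gr M \otimes V$ the action of $\gr W$ on its first factor.

\begin{Theorem} \label{T:iso}
For any lift matrix $\bx$, the map
$$
\psi : M \otimes V \to M \ostar V, \qquad
m \otimes v_j \mapsto \sum_{i=1}^n x_{ij} \otimes m \otimes v_i,
$$
is an isomorphism of filtered vector spaces. It induces an isomorphism
of $\gr W$-modules $\gr M \otimes V \iso \gr(M \ostar V)$.
\end{Theorem}

\begin{proof}
By the definition of a lift matrix, $\psi$ is filtered and takes values
in $M \ostar V$. It is injective because $\bx$ is unitriangular. Let
$w \in F_k(M \ostar V)$ have first non-zero entry $w_j \in \tilde M$. As
$\rho(\n)$ is strictly lower triangular, $w_j$ is $\n$-invariant. So
$w_j = \1 \otimes m$ with $m \in F_{k - c_j} M$, by
Lemma~\ref{L:filtered}(ii). Then $w - \psi(m \otimes v_j)$ lies in
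$F_k(M \ostar V)$ and its first $j$ entries vanish. Repeating this step
shows that $w \in \psi(F_k(M \otimes V))$.

An element of $\g(j)$ has Kazhdan degree $j+2$ but raises degree in $V$
only by $j$. Hence $\gr W$ acts on
$\gr(\tilde M \otimes V) = (R \otimes_{R^\n} \gr M) \otimes V$ by
multiplication on the factor $R$ alone. Since $R$ is commutative, this
agrees with the action on $\gr M$. So $\gr \psi$ is $\gr W$-linear.
\end{proof}

From now on $W = U(\g,e) \sub P$, and admissible matrices form a
subgroup of the units of $\Mat_n(P)$. The action of $\n$ on $P$ is
$\t^e$-equivariant, so \eqref{e:lift} still holds if each $x_{ij}$ is
replaced by its component of weight $\alpha_j - \alpha_i$. We assume
that $\bx$ has been chosen in this way.

\begin{Corollary} \label{C:action} $ $
\begin{enumerate}
\item[(i)] For $u \in W$, the matrix $\pi(u) = \bx^{-1}\Delta_V(u)\bx$
has entries in $W$, and $u\,\psi(m) = \psi(\pi(u)m)$ for every column
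$m \in M \otimes V$.
\item[(ii)] If $M$ is the direct sum of its weight spaces, then so is
$M \ostar V$, and $\psi$ maps
$\bigoplus_j M_{\lambda - \alpha_j} \otimes v_j$ onto
$(M \ostar V)_\lambda$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(i) By Theorem~\ref{T:iso} for the regular module, the columns of $\bx$
are a basis of $W \ostar V \sub P \otimes V$ as a right $W$-module. This
space is stable under $\Delta_V(u)$, so $\Delta_V(u)\bx = \bx\pi(u)$ with
$\pi(u) \in \Mat_n(W)$. For general $M$ we have
$\psi(m) = \bx(\1 \otimes m)$, and the formula follows.

(ii) We have $\Delta(\theta(t)) = \theta(t) \otimes 1 + 1 \otimes t$. So
for $m \in M_\mu$, each term $x_{ij} \otimes m \otimes v_i$ has weight
$(\alpha_j - \alpha_i) + \mu + \alpha_i = \mu + \alpha_j$. The claim
follows as $\psi$ is bijective.
\end{proof}

The same computation shows that $\t^e$ acts semisimply on $M \ostar V$
when it does so on $M$ and $V$. Thus in the setting of \cite{Go} our
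weight spaces are the ordinary ones.

\section{Translation commutes with duality} \label{S:dual}

We first set up the right-handed objects. We then express both kinds of
lift matrix in terms of a Lax operator, and deduce the main theorem.

\subsection{Right-handed versions} \label{ss:right}

Identify $Q' = A/\iota(\n)A$ with $P$ by \eqref{e:pbw}, and put
$u \cdot b = \Pr'(u\,\iota(b))$ for $b \in \n$. The algebra
$W' = U(\g,e)'$ consists of the $u \in P$ with $u \cdot \n = 0$. Let
$\bar V$ be the dual of $V$, viewed as the right $\g$-module of row
vectors. For a right $W'$-module $M'$, the right $W'$-module
$M' \ostar' \bar V$ is the subspace of
$(M' \otimes_{W'} Q') \otimes \bar V$ killed by $\iota(\n)$, where $A$
acts on the right through $\Delta$. A {\em right lift matrix} is an
admissible $\by \in \Mat_n(P)$ such that
\begin{equation} \label{e:rlift}
\by \cdot b + \by\rho(b) = 0 \qquad \text{for all } b \in \n.
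\end{equation}

These are the previous constructions for the opposite Lie algebra of
$\g$, with the same $e$, form and grading, after transposing matrices
and reversing the order of the basis. So Theorem~\ref{T:iso} and
Corollary~\ref{C:action}(i) apply. They say that a right lift matrix
$\by$ identifies $M' \ostar' \bar V$ with the space $M' \otimes \bar V$
of rows, on which $u \in W'$ acts by right multiplication by
\begin{equation} \label{e:raction}
\pi'(u) = \by\Delta_V(u)\by^{-1} \in \Mat_n(W').
\end{equation}

Let $\beta$ be the character of $\p$ that vanishes on $\g(j)$ for
$j > 0$ and has $\beta(x) = \tr(\ad x|_\n)$ for $x \in \g(0)$. The
{\em shift} $S = S_\beta$ is the automorphism of $P$ that fixes $\k^\ne$
and sends $x \in \p$ to $x + \beta(x)$. We apply it to matrices
entrywise. Both $S$ and $S^{-1}$ preserve admissibility, and checking on
generators shows that $S\Delta_V = \Delta_V S$.

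\subsection{The Lax operator} \label{ss:lax}

Regard $\g^*$ as an abelian Lie algebra with the coadjoint action of
$\g$, and form
$$
\hat A = U(\g \ltimes \g^*) \otimes U(\k^\ne), \qquad
\hat P = U(\p \ltimes \g^*) \otimes U(\k^\ne).
$$
By the PBW theorem, \eqref{e:pbw} holds with $\hat A$ and $\hat P$ in
place of $A$ and $P$, and a basis of $\g^*$ is linearly independent over
$P$ on either side. Since $\beta$ is a character, $S$ extends to an
automorphism of $\hat P$ fixing $\g^*$.

Let $a_1,\dots,a_s$ be a homogeneous basis of $\p$, and let
$\{a_k^*,b_i^*\}$ be the basis of $\g^*$ dual to $\{a_k,b_i\}$. Define
elements of $\hat P$ by
$$
\cL = \sum_k a_k^* a_k + \sum_i b_i^*\,(b_i^\ne + \chi(b_i)), \qquad
\cL' = \sum_k a_k a_k^* + \sum_i (b_i^\ne + \chi(b_i))\,b_i^*.
$$

\begin{Lemma} \label{L:lax}
We have $S(\cL') = \cL$, and for all $u \in P$,
$$
[u,\cL] = \sum_i b_i^*\,(b_i \cdot u), \qquad
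[\cL',u] = \sum_i (u \cdot b_i)\,b_i^*.
$$
\end{Lemma}

\begin{proof}
The element
$\cL + \sum_i b_i^* \iota(b_i) = \sum_k a_k^* a_k + \sum_i b_i^* b_i$ is
the image of the canonical $\g$-invariant tensor in $\g^* \otimes \g$.
So it commutes with $\g$ and $\k^\ne$, and hence with $u$. Therefore
$$
[u,\cL] = \sum_i b_i^* \iota(b_i) u - \sum_i u\, b_i^* \iota(b_i).
$$
The left side lies in $\hat P$ and the last sum lies in
$\hat A\iota(\n)$. Projecting onto $\hat P$ along $\hat A\iota(\n)$ gives
the first formula. In the same way $\cL' + \sum_i \iota(b_i) b_i^*$
commutes with $u$, and projecting along $\iota(\n)\hat A$ gives the
second.

Finally,
$S(\cL') - \cL = \sum_k \big([a_k,a_k^*] + \beta(a_k)a_k^*\big)$ is an
element of $\g^*$. Its value at $y \in \g(j)$ is
$\sum_k a_k^*([y,a_k]) + \sum_k \beta(a_k)a_k^*(y)$. For $j \neq 0$ every
term is zero for degree reasons. For $j = 0$ the value is
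$\tr(\ad y|_\p) + \tr(\ad y|_\n) = \tr(\ad y)$, which is zero as $\g$ is
reductive.
\end{proof}

In particular, $W$ and $W'$ are the centralizers in $P$ of $\cL$ and
$\cL'$. This recovers the equality $S(W') = W$ of \cite[Cor.\ 2.9]{BGK}.
The next result is \cite[Thm.\ 10.7]{Go}, that every $V$ is
{\em dualizable}.

\begin{Theorem} \label{T:dualizable}
If $\bx$ is a lift matrix, then $\by = S^{-1}(\bx^{-1})$ is a right lift
matrix.
\end{Theorem}

\begin{proof}
The matrix $\by$ is admissible. Put
$\bb = \sum_i b_i^* \rho(b_i) \in \Mat_n(\hat P)$, and view $\cL$ and
$\cL'$ as scalar matrices. By Lemma~\ref{L:lax}, conditions
\eqref{e:lift} and \eqref{e:rlift} are equivalent respectively to
$$
(\cL - \bb)\,\bx = \bx\,\cL \qquad \text{and} \qquad
\by\,(\cL' - \bb) = \cL'\,\by.
$$
The first equation gives $\bx^{-1}(\cL - \bb) = \cL\,\bx^{-1}$. Applying
$S^{-1}$, which fixes $\bb$ and sends $\cL$ to $\cL'$, gives the second.
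\end{proof}

\subsection{Main theorem}

Suppose that the $W$-module $M$ is a direct sum of finite dimensional
weight spaces. This holds by definition for every $M$ in the category
$\cO(e)$ of \cite[\S4.4]{BGK}. The {\em restricted dual} of $M$ is
$\bar M = \bigoplus_\lambda M_\lambda^*$, made into a right $W'$-module
by $(fu)(m) = f(S(u)m)$. By Corollary~\ref{C:action}(ii), $M \ostar V$
satisfies the same hypothesis as $M$.

\begin{Theorem} \label{T:main}
Let $M$ be a $U(\g,e)$-module that is a direct sum of finite dimensional
weight spaces, and let $V$ be a finite dimensional $\g$-module. Then
there is an isomorphism of right $U(\g,e)'$-modules
$$
\bar M \ostar' \bar V \iso \bar{M \ostar V},
$$
which is natural in $M$.
\end{Theorem}

\begin{proof}
Use $\bx$ to identify $M \ostar V$ with the space $M \otimes V$ of
columns. By Theorem~\ref{T:dualizable} we may use
$\by = S^{-1}(\bx^{-1})$ to identify $\bar M \ostar' \bar V$ with the
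space $\bar M \otimes \bar V$ of rows. Both identifications are natural
in $M$. By Corollary~\ref{C:action}(ii), the pairing
$\langle f,m \rangle = \sum_i f_i(m_i)$ of rows with columns identifies
$\bar M \ostar' \bar V$ with $\bar{M \ostar V}$ as a vector space. For
$u \in W'$, \eqref{e:raction} gives
$$
S(\pi'(u)) = \bx^{-1}\Delta_V(S(u))\,\bx = \pi(S(u)).
$$
Hence $\langle f\pi'(u),m \rangle = \langle f,\pi(S(u))m \rangle$. By
Corollary~\ref{C:action}(i), this says that the identification is
$W'$-linear.
\end{proof}

\section{Translation of Verma modules} \label{S:verma}

Here we show that Verma filtrations follow directly from
Theorem~\ref{T:iso}. We first recall what is needed from
\cite[Thm.\ 3.6 and \S\S4.1--4.2]{BGK}.

Let $\g_0$ be the centralizer of $\t^e$ in $\g$. Choose a positive
system $\Phi^e_+$ among the non-zero weights of $\g$, and order weights
accordingly. Let $W_\sharp$ be the left ideal generated by the weight
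spaces $W_\alpha$ with $\alpha \in \Phi^e_+$. Then
$W_0/(W_0 \cap W_\sharp) \iso U(\g_0,e)$. The {\em quasi-Verma module}
attached to a finite dimensional $U(\g_0,e)$-module $L$ is
$M(L) = W/W_\sharp \otimes_{U(\g_0,e)} L$; it is a {\em Verma module} if
$L$ is irreducible. The algebra $\gr W$ is freely generated by the
symbols of weight vectors $\Theta_1,\dots,\Theta_q$, where the first $p$
have weights in $-\Phi^e_+$ and the others have weights in
$\Phi^e_+ \cup \{0\}$. The monomials
$\Theta^a = \Theta_1^{a_1} \cdots \Theta_p^{a_p}$ form a basis of
$W/W_\sharp$ as a right $U(\g_0,e)$-module.

\begin{Theorem} \label{T:verma}
The module $M(L) \ostar V$ has a finite filtration by quasi-Verma
modules, and hence one by Verma modules.
\end{Theorem}

\begin{proof}
Filter $M(L)$ using the generating subspace $L$. The $\Theta_i$ with
$i > p$ preserve $L$, so $F_k M(L)$ is spanned by the $\Theta^a L$ with
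$\deg \Theta^a \le k$. Thus $\gr M(L)$ is free on $L$ over
$\C[\gr\Theta_1,\dots,\gr\Theta_p]$. Put $N = M(L) \ostar V$ and
$Z = \psi(L \otimes V)$. By Theorem~\ref{T:iso} and
Corollary~\ref{C:action}(ii), $Z$ has a finite basis of weight vectors
$w_l$ such that the vectors $\Theta^a w_l$ form a basis of $N$.

We show by induction on $\dim Z$ that any module $N$ with such a
subspace $Z$ is filtered by quasi-Verma modules. Let $\lambda$ be
maximal among the weights of $Z$. Then $N_\lambda \sub Z$, and
$N_\lambda$ is killed by $W_\sharp$. So $N_\lambda$ is a
$U(\g_0,e)$-module, and there is a homomorphism $M(N_\lambda) \to N$. It
sends the basis vectors $\Theta^a \otimes w_l$, for $w_l \in N_\lambda$,
to the vectors $\Theta^a w_l$. Hence it is injective, and the induction
hypothesis applies to its cokernel with the subspace $Z/N_\lambda$.

The functor $L \mapsto M(L)$ is exact, so the filtration obtained can be
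refined to one by Verma modules.
\end{proof}

\end{document}
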